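\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\alt}{\tilde{\alpha}}
\newcommand{\dia}{\diamondsuit}
\newcommand{\El}{\mathbf{L}}
\newcommand{\geh}{\mathfrak{g}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\ST}{\mathrm{ST}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\dt}{\tilde{\delta}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{example}[remark]{Example}

\begin{document}

\title[Stable rigged configurations and descents]
{Stable rigged configurations and descents of standard tableaux}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Okado and Sakamoto that expands
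the large rank fermionic formula of a nonexceptional affine algebra in
those of type $A$. Removing boxes from a rigged configuration in all
possible orders gives a correspondence of standard tableaux that reverses
descent sets. The expansion and the stability in the rank both follow
from this property. We also recover their bijection with
Littlewood--Richardson tableaux, under the same bound on the rank.
\end{abstract}

\maketitle

\section{Introduction}

Let $\geh$ be a nonexceptional affine Lie algebra, and let
$\El=(L_i^{(a)})$ record the multiplicities of the factors $B^{a,i}$ in a
tensor product of Kirillov--Reshetikhin crystals. The $X=M$ conjecture of
\cite{HKOTY,HKOTT} equates the one-dimensional sum $X$ of this product
with the fermionic formula $M^\geh(\la,\El;q)$, a generating function of
rigged configurations. In type $A$ it was proved in \cite{KSS}. In that
case we write $M^\varnothing$ for $M^\geh$.

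Each of the other families has a kind $\dia$, which is one of the Young
diagrams $(1),(2),(1,1)$. Shimozono and Zabrocki \cite{SZ} observed that
the large rank limit of $M^\geh$ is determined by $\dia$, and conjectured
an expression $K$ for it in terms of type $A$. The equality $X=K$ was
established in \cite{Sh,LS,LOS}. Okado and Sakamoto
\cite[Theorem 4.4]{OS} proved $M=K$, that is,
\begin{equation}\label{M=K}
M^\geh(\la,\El;q)=q^{-\gamma d/2}
\sum_{\mu\in\mathcal P^\dia_d}\ \sum_{\eta\vdash|\El|}
c_{\la\mu}^\eta\,M^\varnothing(\eta,\El;q^\gamma)
\end{equation}
in large rank. Here $|\El|=\sum aiL_i^{(a)}$, $d=|\El|-|\la|$,
$\gamma=2/|\dia|$, the set $\mathcal P^\dia_d$ consists of the partitions
of $d$ tiled by $\dia$, and $c^\eta_{\la\mu}$ is a Littlewood--Richardson
(LR) coefficient. They derive \eqref{M=K} from a bijection $\Psi$
\cite[Theorem 3.3]{OS} that sends a rigged configuration to one of type
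$A$ together with an LR tableau. The $X=M$ conjecture has since been
proved in type $D_n^{(1)}$ \cite{Nao,OSSS} and in all nonexceptional
types \cite{OSS}. With \cite{LOS} this gives a second, much longer, route
to \eqref{M=K}. We know of no other.

The purpose of this paper is to give a simpler proof of \eqref{M=K} and
of the bijectivity of $\Psi$ (Theorem \ref{th:M=K}). The proof in
\cite{OS} first shows that the partitions of a configuration stabilize to
some $\mu$, and describes how they approach it. It then removes $\mu$
column by column with a one-box operation $\delta$, and verifies that the
recording tableau is LR. Finally it verifies that the inverse procedure
rebuilds $\mu$ from any LR tableau.

We work instead on the half-infinite Dynkin diagram of type $A$, with
configurations that end in a constant tail $\mu$, and we let $\delta$
remove \emph{any} corner of $\mu$. An order of removal is a standard
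tableau, so iterating $\delta$ gives a bijection
\[
\bigsqcup_\mu\RC(\la,\mu)\times\ST(\mu)\longrightarrow
\bigsqcup_\eta\RC(\eta,\emptyset)\times\ST(\eta/\la),
\]
where $\RC(\la,\mu)$ is the set of rigged configurations of weight $\la$
and tail $\mu$. All standard tableaux occur on both sides, so there is no
image to characterize. A comparison of two consecutive steps shows that
descent sets are reversed. Since descent sets determine Schur functions,
\eqref{M=K} follows from $s_{\eta/\la}=\sum_\mu c^\eta_{\la\mu}s_\mu$,
without any use of LR tableaux. Stability, with its explicit bound, comes
from counting the descents of one tableau. This replaces Lemmas 2.4, 3.4
and Propositions 2.5, 3.6 of \cite{OS}. One further lemma shows that
$\Psi$ produces LR tableaux. Its surjectivity is then a matter of
counting, which replaces Lemmas 3.13, 3.14 and the proof of Theorem 3.2
there.

Let us state what is borrowed. The operation $\delta$ and its inverse are
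those of \cite{OS}, where they are adapted from the algorithm of
\cite{KKR}. The convexity argument of Lemma \ref{lem:convex} is standard
\cite{KSS,OS}. For the column-by-column order, Proposition
\ref{prop:one}, Lemma \ref{lem:bump}(1) and Lemma \ref{lem:columns}
correspond to Propositions 3.5, 3.12, 4.3 and Lemmas 3.8, 3.10 of
\cite{OS}. Lemma \ref{lem:bump} and its use are modeled on the row bumping
lemma for Schensted insertion \cite[\S1.1]{F}. All statements about rigged
configurations are proved below. The only results we quote are the
textbook facts in Section \ref{subsec:tab}.

\section{Rigged configurations}

\subsection{Partitions and tableaux}\label{subsec:tab}
For a partition $\kappa$, let $\ell(\kappa)$ be its number of rows,
$m_i(\kappa)$ the number of rows of length $i$, and $h_i(\kappa)$ the
height of column $i$. Put
$Q_i(\kappa)=\sum_r\min(i,\kappa_r)=h_1(\kappa)+\dots+h_i(\kappa)$. Then
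\begin{equation}\label{second}
2Q_i(\kappa)-Q_{i-1}(\kappa)-Q_{i+1}(\kappa)=m_i(\kappa)\qquad(i\ge1).
\end{equation}

Let $\ST(\eta/\la)$ be the set of standard tableaux of a skew shape with
$d$ boxes. It is empty unless $\la\subset\eta$. A letter $r$ belongs to
the descent set $\Des(T)$ if $r+1$ lies in a lower row of $T$ than $r$, or
equivalently, if $r+1$ lies weakly to the left of $r$. In the variables
$z_1,\dots,z_d$ one has (\cite{G}, \cite[Theorem 7.19.7]{St})
\begin{equation}\label{gessel}
s_{\eta/\la}=\sum_{T\in\ST(\eta/\la)}F_{\Des(T)},\qquad
F_D=\sum_{\substack{1\le i_1\le\dots\le i_d\le d\\
i_r<i_{r+1}\text{ for }r\in D}}z_{i_1}\cdots z_{i_d}.
\end{equation}
This is the sum over semistandard tableaux, grouped by standardization.
The polynomials $s_\mu$ $(\mu\vdash d)$ are symmetric and linearly
independent, and $s_{\eta/\la}=\sum_\mu c^\eta_{\la\mu}s_\mu$.

A semistandard skew tableau is an LR tableau if, when its rows are read
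from right to left starting at the top, every initial segment contains at
least as many letters $t$ as letters $t+1$, for all $t$. By the LR rule
\cite[\S5.2]{F}, the set $LR^\eta_{\la\mu}$ of those of shape $\eta/\la$
and weight $\mu$ has $c^\eta_{\la\mu}$ elements. This rule is needed only
for the statements about $\Psi$.

\subsection{The fermionic formula}\label{subsec:fermi}
We recall the definition from \cite{HKOTT,OS} in coordinates. Let
$\ep_1,\ep_2,\dots$ be orthogonal vectors of equal length and put
$\alt_a=\ep_a-\ep_{a+1}$ for $a<n$. The remaining data are as follows,
where $a<n$.
\[
\begin{array}{c|cccccc}
\geh&A_{2n}^{(2)}&D_{n+1}^{(2)}&C_n^{(1)}&A_{2n-1}^{(2)}&B_n^{(1)}&D_n^{(1)}\\ \hline
\dia&(1)&(1)&(2)&(1,1)&(1,1)&(1,1)\\
\alt_n&\ep_n&\ep_n&2\ep_n&2\ep_n&\ep_n&\ep_{n-1}+\ep_n\\
(\ep_1|\ep_1)&2&2&1/2&1&1&1\\
t_a,\,t_n&1,1&1,1&2,1&1,1&1,2&1,1\\
t^\vee_a,\,t^\vee_n&2,2&2,1&1,1&1,2&1,1&1,1
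\end{array}
\]
In particular $t_a^\vee=\gamma$ for $a<n$. Set $N=n-2$ for $D_n^{(1)}$ and
$N=n-1$ otherwise; this is the number $a^\dia$ of \cite{OS}. Let
$\rho^{(a)}$ be the partition with $L_i^{(a)}$ rows of length $i$. We
assume that $\rho^{(a)}=\emptyset$ for $a>N$, and that $\la$ is a
partition with $\ell(\la)\le N$.

A configuration of weight $\la$ is a sequence of partitions
$\nu^{(1)},\dots,\nu^{(n)}$ such that
\begin{equation}\label{size}
\sum_a|\nu^{(a)}|\,\alt_a
=\sum_a|\rho^{(a)}|(\ep_1+\dots+\ep_a)-\sum_a\la_a\ep_a
\end{equation}
and all the vacancy numbers
\begin{equation}\label{vac-g}
p_i^{(a)}=Q_i(\rho^{(a)})-\frac1{t_a^\vee}\sum_{b,k}
(\alt_a|\alt_b)\min(t_bi,t_ak)\,m_k(\nu^{(b)})
\end{equation}
are nonnegative. We use ordinary partitions at every node. A row of
$\nu^{(a)}$ is said to be at \emph{level} $a$. A rigged configuration $x$
assigns to each row, of length $i$ and level $a$, an integer $J$ with
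$0\le J\le p_i^{(a)}$, called its rigging. Rows of the same length and
level are unordered. A row is \emph{singular} if $J=p_i^{(a)}$. The charge
of $x$ is
\begin{equation}\label{charge}
c(x)=\sum_at_a^\vee\sum_{\text{rows }(i,J)\text{ at level }a}
\Bigl(J-\tfrac12p_i^{(a)}-\tfrac12Q_i(\rho^{(a)})\Bigr).
\end{equation}
Substituting \eqref{vac-g} gives the usual quadratic expression. The
fermionic formula is $M^\geh(\la,\El;q)=\sum q^{c(x)}$, summed over the
set $\RC^\geh(\la)$ of rigged configurations of weight $\la$.

For $A_n^{(1)}$ and a weight $\eta\vdash|\El|$ the definitions are the
same, with orthonormal $\ep_a$, $\alt_n=\ep_n-\ep_{n+1}$ and
$t_a=t_a^\vee=1$ for all $a$. For large $n$ they give
$M^\varnothing(\eta,\El;q)$.

\subsection{Rigged configurations with a tail}
From here until Section \ref{sec:M} no affine algebra is involved. We fix
any finitely supported $\El$, and $N$ denotes an arbitrary nonnegative
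integer.

A \emph{configuration with tail $\mu$} is an infinite sequence of
partitions $\nu^{(1)},\nu^{(2)},\dots$ such that $\nu^{(a)}=\mu$ for large
$a$ and, with $\nu^{(0)}=\emptyset$,
\begin{equation}\label{vac}
p_i^{(a)}:=Q_i(\rho^{(a)})+Q_i(\nu^{(a-1)})-2Q_i(\nu^{(a)})
+Q_i(\nu^{(a+1)})\ge0
\end{equation}
for all $a,i\ge1$. Riggings, singular rows and the charge are defined as
above, with $t_a^\vee=1$. At large levels all vacancy numbers vanish, so
every row there is singular and contributes $0$ to \eqref{charge}. The
weight $\la$ is defined by
\begin{equation}\label{wt}
\la_a=\sum_{b\ge a}|\rho^{(b)}|+|\nu^{(a-1)}|-|\nu^{(a)}|.
\end{equation}
Since $p_i^{(a)}=\la_a-\la_{a+1}$ for large $i$, the weight is a
partition, and $|\la|+|\mu|=|\El|$. Let $\RC(\la,\mu)$ be the set of
rigged configurations of weight $\la$ and tail $\mu$. We call an element
\emph{$N$-stable} if $\nu^{(a)}=\mu$ for $a\ge N$ and
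$\rho^{(a)}=\emptyset$ for $a>N$.

If the tail is empty and the weight is $\eta$, then \eqref{wt} gives
\[
\sum_{a>N}\eta_a=\sum_{b>N}(b-N)|\rho^{(b)}|+|\nu^{(N)}|.
\]
Hence the elements of $\RC(\eta,\emptyset)$ are $N$-stable for every
$N\ge\ell(\eta)$. They are thus the rigged configurations of type $A$ in
large rank. They form a finite set with generating function
$M^\varnothing(\eta,\El;q)$.

We will need the charge in terms of columns. Put
$g_i^{(a)}=h_i(\nu^{(a)})-h_i(\nu^{(a-1)})$, which vanishes for large $a$.
Then $p_0^{(a)}=0$ and
\begin{equation}\label{first}
p_i^{(a)}-p_{i-1}^{(a)}=h_i(\rho^{(a)})+g_i^{(a+1)}-g_i^{(a)}.
\end{equation}
Let $|J|$ be the sum of the riggings. Summing \eqref{charge} by parts,
first in $i$ and then in $a$, we get
\begin{equation}\label{charge2}
c(x)=|J|+\frac12\sum_{a,i\ge1}\bigl(g_i^{(a)}\bigr)^2
-\sum_{a,i\ge1}h_i(\rho^{(a)})\,h_i(\nu^{(a)}).
\end{equation}

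\begin{lemma}\label{lem:convex}
Let $I$ be an interval of positive integers that contains the length of no
singular row at level $a$. Suppose that for some $i\in I$ one of
$p_i^{(a)}$, $m_i(\nu^{(a-1)})$, $m_i(\nu^{(a+1)})$ is positive. Then
$p_i^{(a)}>0$ for all $i\in I$.
\end{lemma}

\begin{proof}
Suppose $p_i^{(a)}=0$ with $i\in I$. A row of length $i$ at level $a$
would be singular, so there is none. By \eqref{second},
\[
-p_{i-1}^{(a)}-p_{i+1}^{(a)}
=m_i(\rho^{(a)})+m_i(\nu^{(a-1)})+m_i(\nu^{(a+1)}),
\]
and so all five terms vanish. This propagates through $I$ and contradicts
the hypothesis.
\end{proof}

\section{The bijection}

\subsection{Definitions}
We regard each level as also containing empty rows with rigging $0$. They
are singular because $p_0^{(a)}=0$. Each of the next two operations
follows a \emph{route} $\infty=l_0\ge l_1\ge l_2\ge\cdots$, where $l_a$ is
the column in which $\nu^{(a)}$ changes, and $l_a=\infty$ means no change.
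The least $k$ with $l_k<\infty$ is the \emph{exit} of the route.

\begin{definition}
Let $j\ge1$ be a row length of the tail of $x$. Put $l_a=j$ for all large
$a$. Going down to $a=1$, let $l_a$ be the least length $\ge l_{a+1}$ of a
singular row at level $a$, or $\infty$ if there is none. The
\emph{deletion} $\delta_j$ removes one box from a singular row of length
$l_a$ at each level with $l_a<\infty$. The shortened rows are made
singular, and all other riggings are kept.
\end{definition}

\begin{definition}
Let the weight $\la'$ of $x'$ satisfy $\la'_k>\la'_{k+1}$. Put
$l_a=\infty$ for $a<k$. Going up from $a=k$, let $l_a-1$ be the greatest
length $<l_{a-1}$ of a singular row at level $a$. The \emph{insertion}
$\dt_k$ adds one box to such a row at each level $a\ge k$. The lengthened
rows are made singular, and all other riggings are kept.
\end{definition}

Proposition \ref{prop:one} will show that both operations are well
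defined. It will also show that a deletion $\delta_j$ with exit $k$
removes a box from column $j$ of the tail and adds one to row $k$ of the
weight.

\begin{definition}
Let $x\in\RC(\la,\mu)$, $d=|\mu|$ and $S\in\ST(\mu)$. Apply the deletions
that remove from the tail the boxes numbered $d,d-1,\dots,1$ in $S$, in
this order. Let $y\in\RC(\eta,\emptyset)$ be the result. Let
$T\in\ST(\eta/\la)$ have the letter $r$ in the box added to the weight at
step $r$. We set $\Phi(x,S)=(y,T)$.
\end{definition}

\begin{definition}
Let $x\in\RC(\la,\mu)$. Delete the columns of $\mu$ from right to left,
and let $y$ be the result. For all $t$ and $j$, write $t$ in the box added
to the weight by the $t$-th deletion in column $j$. This gives a filling
$U$ of a skew shape. We set $\Psi(x)=(y,U)$.
\end{definition}

\begin{example}
Let $\rho^{(1)}=(1,1,1)$ and let the other $\rho^{(a)}$ be empty. Take
$\nu^{(a)}=(2,1)$ for all $a\ge1$, so that $\la=\emptyset$. The only
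nonzero vacancy number is $p_1^{(1)}=1$; let $J\in\{0,1\}$ be the
corresponding rigging. We write tableaux row by row. For $S=13/2$ we apply
$\delta_2,\delta_1,\delta_1$, with exits $1,1,2$, and get $T=12/3$. For
$S=12/3$ we apply $\delta_1,\delta_2,\delta_1$, with exits $1,2,1$, and
get $T=13/2$. In both cases $y$ is a single box at level $1$ with rigging
$J$. The charges are $c(x)=J-7/2$ and $c(y)=J-2$.
\end{example}

\subsection{Main statements}
Fix a partition $\la$ with $d=|\El|-|\la|\ge0$. Below, $\mu\vdash d$ and
$\eta\vdash|\El|$.

\begin{theorem}\label{th:Phi}
The map $\Phi$ is a bijection
\[
\bigsqcup_\mu\RC(\la,\mu)\times\ST(\mu)\longrightarrow
\bigsqcup_\eta\RC(\eta,\emptyset)\times\ST(\eta/\la).
\]
If $\Phi(x,S)=(y,T)$, then $c(y)=c(x)+d/2$ and
$\Des(T)=\{d-r\mid r\in\Des(S)\}$.
\end{theorem}

We postpone the proof and draw two consequences.

\begin{cor}\label{cor:sum}
The set $\RC(\la,\mu)$ is finite, and
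\[
\sum_{x\in\RC(\la,\mu)}q^{c(x)}
=q^{-d/2}\sum_\eta c^\eta_{\la\mu}M^\varnothing(\eta,\El;q).
\]
\end{cor}

\begin{proof}
The target of $\Phi$ is finite, hence so is its source. Reversing the
order of $z_1,\dots,z_d$ sends $F_D$ to $F_{d-D}$ and fixes $s_\mu$. By
\eqref{gessel}, therefore, $\sum_{S\in\ST(\mu)}F_{d-\Des(S)}=s_\mu$.
Summing $q^{c(y)}F_{\Des(T)}$ over the two sides of the bijection gives
\[
\sum_\mu\sum_{x\in\RC(\la,\mu)}q^{c(x)+d/2}\,s_\mu
=\sum_\eta M^\varnothing(\eta,\El;q)\,s_{\eta/\la}.
\]
Now compare the coefficients of $s_\mu$.
\end{proof}

\begin{cor}\label{cor:stable}
If $N\ge\ell(\la)+\ell(\mu)$, every $x\in\RC(\la,\mu)$ is $N$-stable.
\end{cor}

\begin{proof}
We know this for $\mu=\emptyset$. Otherwise let $S$ be filled with
$1,\dots,d$ row by row, and let $\Phi(x,S)=(y,T)$ with $y$ of weight
$\eta$. Then $S$ has $\ell(\mu)-1$ descents, and so does $T$. If $r<s$ are
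adjacent entries in a column of $T$, then $[r,s)$ contains a descent.
Applying this to the first column gives
$\ell(\eta)\le\ell(\la)+\ell(\mu)\le N$. Hence $y$ is $N$-stable, and by
Proposition \ref{prop:one} below, $x$ is obtained from $y$ by insertions
$\dt_k$ with $k\le N$.

Such an insertion preserves $N$-stability. Indeed, each level $a>N$ has
the same row lengths as level $N$, and all its rows are singular by
\eqref{vac}. So the route satisfies $l_N=l_{N+1}=\cdots$.
\end{proof}

These corollaries are all that is needed for \eqref{M=K}. The next theorem
is the bijective form of Corollary \ref{cor:sum}.

\begin{theorem}\label{th:Psi}
The map $\Psi$ is a bijection
$\RC(\la,\mu)\to\bigsqcup_\eta\RC(\eta,\emptyset)\times LR^\eta_{\la\mu}$.
If $\Psi(x)=(y,U)$, then $c(y)=c(x)+d/2$.
\end{theorem}

\subsection{Proof of Theorem \ref{th:Phi}}

\begin{prop}\label{prop:one}
Deletions and insertions produce rigged configurations. We have
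$\delta_jx=x'$ with exit $k$ if and only if $\dt_kx'=x$ with $l_a=j$ for
large $a$. In this case the tail of $x'$ is that of $x$ minus a box in
column $j$, the weight of $x'$ is that of $x$ plus a box in row $k$, and
$c(x')=c(x)+1/2$.
\end{prop}

\begin{proof}
For either operation, let $x'$ be the object with fewer boxes, and mark
its data by primes. The route is eventually constant, and
\begin{equation}\label{dh}
h_i(\nu'^{(a)})=h_i(\nu^{(a)})-\chi(i=l_a),
\end{equation}
where $\chi$ is $1$ on true statements and $0$ on false ones. With
\eqref{wt}, this gives the claims on the tail and the weight. Put
$I_a=[l_a,l_{a-1})$, which is empty for $a<k$. By \eqref{vac},
\begin{equation}\label{dp}
p_i'^{(a)}=p_i^{(a)}+\chi(i\in I_a)-\chi(i\in I_{a+1}).
\end{equation}
Consider the following conditions, imposed at every level $a\ge1$.
\begin{itemize}
\item[(D)] $x$ has no singular row with length in $I_{a+1}$, and for
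$a\ge k$ it has one of length $l_a$.
\item[(I)] $x'$ has no singular row with length in $I_a$, and for
$a\ge k$ it has one of length $l_a-1$.
\end{itemize}
Condition (D) says that $l$ is the route of $\delta_j$ on $x$, and (I)
says that $l$ is the route of $\dt_k$ on $x'$.

A deletion lowers the vacancy numbers of level $a$ only on $I_{a+1}$, and
by one. No row with length there is singular. If $I_{a+1}$ is nonempty, it
contains the row length $l_{a+1}$ of $\nu^{(a+1)}$, so $p_i^{(a)}>0$ on it
by Lemma \ref{lem:convex}. Hence $x'$ is a rigged configuration. It
satisfies (I), because rows with length in $I_a$ keep their riggings while
their vacancy numbers rise. Also $\la'_k=\la_k+1>\la'_{k+1}$. Thus
$\dt_kx'=x$.

An insertion lowers the vacancy numbers of level $a$ only on $I_a$, and by
one. Again no row with length there is singular, and Lemma
\ref{lem:convex} gives $p_i'^{(a)}>0$ on $I_a$. Indeed, $I_k$ contains all
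large $i$, for which $p_i'^{(k)}=\la'_k-\la'_{k+1}>0$, and for $a>k$ a
nonempty $I_a$ contains the row length $l_{a-1}-1$ of $\nu'^{(a-1)}$.
Hence $x$ is a rigged configuration. It satisfies (D), because the vacancy
numbers rise on $I_{a+1}$. Thus $\delta_jx=x'$.

It remains to compare the charges. Let $e$ be the number of $a\ge k$ with
$l_{a+1}<l_a$, and put
$P=\sum_{a\ge k}\bigl(p^{(a)}_{l_a}-p^{(a)}_{l_a-1}\bigr)$. Substitute
\eqref{dh} in \eqref{charge2}. The terms linear in $\chi$ add up to $P$ by
\eqref{first}, and the quadratic terms are
\[
\frac12\sum_{a,i\ge1}\bigl(\chi(i=l_a)-\chi(i=l_{a-1})\bigr)^2=\frac12+e.
\]
By \eqref{dp},
$|J'|-|J|=\sum_{a\ge k}\bigl(p'^{(a)}_{l_a-1}-p^{(a)}_{l_a}\bigr)=-P-e$.
The total change is $1/2$.
\end{proof}

\begin{lemma}\label{lem:bump}
Apply $\delta_j$ and then $\delta_{\bar\jmath}$, with routes $l,\bar l$
and exits $k,\bar k$.
\begin{itemize}
\item[(1)] If $\bar\jmath\ge j$, then $\bar l_a\ge l_{a-1}$ for all
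$a\ge1$. In particular $\bar k>k$.
\item[(2)] If $\bar\jmath<j$, then $\bar l_a<l_a$ for all $a\ge k$. In
particular $\bar k\le k$.
\end{itemize}
\end{lemma}

\begin{proof}
Both inequalities hold for large $a$, and we use descending induction. The
result of $\delta_j$ satisfies (I).

(1) We have $\bar l_a\ge\bar l_{a+1}\ge l_a$, and no singular row at level
$a$ has length in $[l_a,l_{a-1})$. So $\bar l_a\ge l_{a-1}$.

(2) We have $\bar l_{a+1}<l_{a+1}\le l_a$, and level $a$ has a singular
row of length $l_a-1$. So $\bar l_a\le l_a-1$.

The claims on $\bar k$ follow by taking $a=k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Phi}]
A pair $(x,S)$ is the same as a chain of $d$ deletions starting at weight
$\la$. A pair $(y,T)$ is the same as a chain of $d$ insertions ending at
weight $\la$. By Proposition \ref{prop:one} these are the same chains,
read in opposite directions, and $c(y)=c(x)+d/2$.

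Steps $r$ and $r+1$ remove the boxes numbered $d-r+1$ and $d-r$ in $S$. By
Lemma \ref{lem:bump}, $r\in\Des(T)$ if and only if $d-r$ lies weakly to
the right of $d-r+1$ in $S$. This means $d-r\in\Des(S)$.
\end{proof}

\subsection{Proof of Theorem \ref{th:Psi}}
Let $k(t,j)$ be the exit of the $t$-th deletion in column $j$. Lemma
\ref{lem:bump}(1) gives
\begin{equation}\label{strict}
k(1,j)<k(2,j)<\cdots.
\end{equation}

\begin{lemma}\label{lem:columns}
We have $k(t,j-1)\le k(t,j)$ for $j\ge2$ and $t\le h_j(\mu)$.
\end{lemma}

\begin{proof}
Let $A_t$ and $B_t$ be the $t$-th deletions in columns $j$ and $j-1$, with
routes $l^t$ and $\bar l^t$. Repeated use of Lemma \ref{lem:bump}(1) gives
\begin{equation}\label{nested}
l^u_a\le l^u_{a-1}\le l^t_a\qquad(u<t,\ a\ge1).
\end{equation}
For $a\ge k(t,j)$ let $R^t_a$ be the row at level $a$ shortened by $A_t$.
By \eqref{nested}, no later $A_u$ selects it, so these rows are distinct.
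Singular rows of equal length are interchangeable, so we may let $B_t$
select $R^t_a$ whenever it is a valid choice. We show by induction on $t$
that, for all $a\ge k(t,j)$,
\begin{itemize}
\item[(i)] when $B_t$ starts, $R^t_a$ is singular of length $l^t_a-1$;
\item[(ii)] $\bar l^t_a<l^t_a$.
\end{itemize}
The lemma is the case $a=k(t,j)$ of (ii). Moreover (ii) follows from (i)
by the descending induction of Lemma \ref{lem:bump}(2).

To prove (i), put $i=l^t_a-1$. By \eqref{dp}, a deletion with route $l$
can change $p_i^{(a)}$ only if $l_{a+1}\le i<l_{a-1}$. The deletions
between $A_t$ and $B_t$ are the $A_u$ with $u>t$ and the $B_u$ with $u<t$.
For the former, $l^u_{a+1}\ge l^t_a>i$. For the latter, $a-1\ge k(u,j)$,
so $\bar l^u_{a-1}<l^u_{a-1}\le i+1$ by induction. Hence $p_i^{(a)}$ does
not change. Finally, suppose $B_u$ with $u<t$ selects a row of length $i$
at level $a$. Then $i=\bar l^u_a<l^u_a\le i+1$, so $R^u_a$ is singular of
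length $i$ and is the row selected. Thus $R^t_a$ is untouched and stays
singular.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:Psi}]
The filling $U$ has weight $\mu$. By \eqref{strict}, each letter $t+1$ is
read after the letter $t$ that comes from the same column of $\mu$. This
gives the condition on the reading word.

To see that $U$ is semistandard, take a letter $t$ coming from column $j$.
Let $u$, coming from column $j'$, be its right or lower neighbor. The box
of $u$ was added later, so $j'\le j$. If $u\le t$, then
\[
k(u,j')\le k(t,j')\le k(t,j),
\]
and the first inequality is strict when $u<t$. Hence a lower neighbor has
$u>t$ and a right neighbor has $u\ge t$. Thus $U\in LR^\eta_{\la\mu}$,
where $\eta$ is the weight of $y$.

By Lemma \ref{lem:columns}, $k(t,1),k(t,2),\dots$ are the row indices of
the letters $t$ of $U$ in weakly increasing order. So $U$ determines all
the exits, and $x$ is recovered from $y$ by the corresponding insertions.
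Therefore $\Psi$ is injective. Its source and target have the same finite
cardinality, by Corollary \ref{cor:sum} at $q=1$ and the LR rule. The
formula for the charge follows from Proposition \ref{prop:one}.
\end{proof}

\section{$M^\geh$ in terms of $M^\varnothing$}\label{sec:M}
We return to the notation and assumptions of Section \ref{subsec:fermi},
with $\geh\ne A_n^{(1)}$ and $d=|\El|-|\la|$.

\subsection{Replacing the last nodes by a tail}
Given $x\in\RC^\geh(\la)$, we merge its partitions at levels greater than
$N$ into one partition $\nu^*$, as in the table below. Put
$\Delta_i=Q_i(\nu^{(N)})-Q_i(\nu^*)$. Then \eqref{vac-g} for $a\le N$
becomes \eqref{vac} with $\nu^*$ in place of $\nu^{(N+1)}$, and for $a>N$
it gives the last column.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|l|l}
\geh&\text{rows of }\nu^*&\text{vacancy numbers}\\ \hline
A_{2n}^{(2)}&r\quad(r\in\nu^{(n)})&p_i^{(n)}=\Delta_i\\
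D_{n+1}^{(2)}&r\quad(r\in\nu^{(n)})&p_i^{(n)}=2\Delta_i\\
C_n^{(1)}&2r\quad(r\in\nu^{(n)})&p_i^{(n)}=\Delta_{2i}\\
A_{2n-1}^{(2)}&r,r\quad(r\in\nu^{(n)})&p_i^{(n)}=\Delta_i\\
B_n^{(1)}&\lceil r/2\rceil,\lfloor r/2\rfloor\quad(r\in\nu^{(n)})
 &p_{2i}^{(n)}=2\Delta_i\\
 &&p_{2i-1}^{(n)}=\Delta_{i-1}+\Delta_i-m_{2i-1}(\nu^{(n)})\\
D_n^{(1)}&r\quad(r\in\nu^{(n-1)}\sqcup\nu^{(n)})
 &p_i^{(n-1)}=\Delta_i+Q_i(\nu^{(n)})-Q_i(\nu^{(n-1)})\\
 &&p_i^{(n)}=\Delta_i-Q_i(\nu^{(n)})+Q_i(\nu^{(n-1)})
\end{array}
\]
For $B_n^{(1)}$ we used $Q_i(\nu^*)=Q_{2i}(\nu^{(n)})$, the identity
$\min(2i-1,2r)=\min(i-1,r)+\min(i,r)$, and \eqref{second}. Condition
\eqref{size} amounts to \eqref{wt} for $a\le N$ and
$|\nu^*|=|\nu^{(N)}|$, together with $|\nu^{(n-1)}|=|\nu^{(n)}|$ for
$D_n^{(1)}$.

The table shows that $\Delta_i\ge0$ for all $i$. For $D_n^{(1)}$, add the
two formulas. For $C_n^{(1)}$ and odd $i$, we have $m_i(\nu^*)=0$, so
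$2\Delta_i\ge\Delta_{i-1}+\Delta_{i+1}$ by \eqref{second}. Now let
\[
\hat x=(\nu^{(1)},\dots,\nu^{(N)},\nu^*,\nu^*,\dots),
\]
with the riggings of $x$ up to level $N$ and zero riggings afterwards. Its
vacancy numbers are those of $x$ up to level $N$, then $\Delta_i$ at level
$N+1$, and then $0$. Hence $\hat x\in\RC(\la,\nu^*)$. In particular
$|\nu^*|=d$.

Write $\RC^\geh_\mu(\la)$ for the set of $x\in\RC^\geh(\la)$ with
$\nu^{(N)}=\mu$.

\begin{prop}\label{prop:tail}
\mbox{}
\begin{itemize}
\item[(1)] Let $\ell(\la)+\ell(\mu)\le N$. Then $\RC^\geh_\mu(\la)$ is
empty unless $\mu\in\mathcal P^\dia_d$. In that case $x\mapsto\hat x$ is a
bijection $\RC^\geh_\mu(\la)\to\RC(\la,\mu)$, and
$c(x)=\gamma c(\hat x)$.
\item[(2)] Let $\ell(\la)+d/\mathrm{width}(\dia)\le N$. Then {\rm(1)}
applies to every $\mu\in\mathcal P^\dia_d$, and
$\RC^\geh(\la)=\bigsqcup_{\mu\in\mathcal P^\dia_d}\RC^\geh_\mu(\la)$.
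\end{itemize}
\end{prop}

\begin{proof}
First consider any $x$ with $\ell(\la)+\ell(\nu^*)\le N$. Corollary
\ref{cor:stable}, applied to $\hat x$, gives $\nu^{(N)}=\nu^*$, so all
$\Delta_i$ vanish. Since vacancy numbers are nonnegative, the table shows
that $p_i^{(a)}=0$ for $a>N$, and that
\begin{equation}\label{end}
\nu^{(n)}\text{ has only even rows for }B_n^{(1)},\qquad
\nu^{(n-1)}=\nu^{(n)}\text{ for }D_n^{(1)}.
\end{equation}
Thus, in every type, $\nu^*$ lies in $\mathcal P^\dia_d$ and determines
the levels $a>N$ of $x$. These levels have zero riggings and contribute
nothing to \eqref{charge}. As $t_a^\vee=\gamma$ for $a\le N$, we get
$c(x)=\gamma c(\hat x)$.

(1) The preceding paragraph applies to each $x\in\RC^\geh_\mu(\la)$,
because $\Delta_1\ge0$ means $\ell(\nu^*)\le\ell(\mu)$. Only surjectivity
remains. Let $\mu\in\mathcal P^\dia_d$. By Corollary \ref{cor:stable},
every element of $\RC(\la,\mu)$ is $N$-stable. Keep its first $N$ levels,
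and choose the partitions at levels $N<a\le n$ so that $\nu^*=\mu$ and
\eqref{end} holds. Then \eqref{size} holds and the vacancy numbers in the
table vanish, so we obtain a preimage.

(2) The rows of $\nu^*$, like those of any $\mu\in\mathcal P^\dia_d$, have
length at least $\mathrm{width}(\dia)$. These partitions therefore have at
most $d/\mathrm{width}(\dia)$ rows, and the first paragraph applies to
every $x$.
\end{proof}

\subsection{The main theorem}
We now obtain Theorems 4.4 and 3.3 of \cite{OS} for all six families, with
the rank bounds of Remark 4.1 and Theorem 3.3 there.

\begin{theorem}\label{th:M=K}
Let $\geh\ne A_n^{(1)}$ be a nonexceptional affine algebra of kind $\dia$.
\begin{itemize}
\item[(1)] If $\ell(\la)+d/\mathrm{width}(\dia)\le N$, then \eqref{M=K}
holds. In particular, in this range $M^\geh(\la,\El;q)$ depends on $\geh$
only through $\dia$.
\item[(2)] If $\mu\in\mathcal P^\dia_d$ and $\ell(\la)+\ell(\mu)\le N$,
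then $x\mapsto\Psi(\hat x)=(y,U)$ is a bijection
\[
\RC^\geh_\mu(\la)\longrightarrow
\bigsqcup_{\eta\vdash|\El|}\RC(\eta,\emptyset)\times LR^\eta_{\la\mu}
\]
with $c(x)=\gamma c(y)-\gamma d/2$. Under the hypothesis of {\rm(1)}, the
union of these maps over $\mu\in\mathcal P^\dia_d$ is a bijection defined
on all of $\RC^\geh(\la)$.
\end{itemize}
\end{theorem}

\begin{proof}
Under the hypothesis of (1), Proposition \ref{prop:tail} gives
\[
M^\geh(\la,\El;q)
=\sum_{\mu\in\mathcal P^\dia_d}\ \sum_{x\in\RC(\la,\mu)}q^{\gamma c(x)}.
\]
Corollary \ref{cor:sum}, with $q^\gamma$ in place of $q$, turns this into
\eqref{M=K}. Part (2) follows from Proposition \ref{prop:tail} and Theorem
\ref{th:Psi}.
\end{proof}

\begin{remark}
The bijection in (2) is the one constructed in \cite{OS}. Indeed, $U$ is
column strict with letters at most $\ell(\mu)$, so $\ell(\eta)\le N$. By
the proof of Corollary \ref{cor:stable}, all intermediate rigged
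configurations are $N$-stable. Hence each $\delta_j$ has $l_N=j$, and
below level $N$ it follows the rule of \cite[Definition 3.1]{OS}.
Likewise, the sequence of insertions that recovers $x$ in the proof of
Theorem \ref{th:Psi} is the map $\tilde\Psi$ of
\cite[Definition 3.4]{OS}, because $k(t,j)$ is the row of the $j$-th
letter $t$ of $U$ from the right.
\end{remark}

\end{document}
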